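\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,parskip,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}

\begin{document}
\title{All Simple Commutative Algebras\\ for Unrolled Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
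\maketitle

\begin{abstract}
We classify up to isomorphism all simple haploid commutative algebras, and all such superalgebras, in the category of weight modules for the unrolled restricted quantum group $\overline U_q^H(\g)$. They are not assumed to be sums of simple currents. The rank of $\g$ is arbitrary, and $q$ is any root of unity for which the order of $q^2$ exceeds the lacing number. The algebras are indexed by a parabolic subalgebra, a Weyl group coset, an even group of weights and explicit continuous parameters. In every case the local modules are equivalent to those of a simple current extension of a Levi subalgebra. For the uprolled categories, and away from a few small orders, the algebras are parametrized by the points of flag varieties.
\end{abstract}

\section{Introduction}

Commutative algebras in a braided tensor category model extensions of vertex operator algebras, and their local modules form new braided categories. Creutzig and Rupert \cite{CR} classified the commutative algebras and superalgebras built from simple currents in the category of weight modules of $\overline U_q^H(\g)$. These correspond to even lattices. Shimizu and Yadav \cite{SY} have since extended this theory to simple currents in any braided tensor category, proving rigidity of the finitely generated local modules and giving ribbon and non-degeneracy criteria.

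The category of weight modules is not semisimple, and it has simple commutative algebras which are not sums of simple currents. In this article we remove the simple current hypothesis and find all of them.

\subsection{Results}

Let $\g$ be a simple Lie algebra with simple roots $\alpha_i$ $(i\in I)$, positive roots $\Phi^+$, root lattice $Q$, weight lattice $P$ and Weyl group $W$. Short roots have $\langle\beta,\beta\rangle=2$. Put $d_\beta=\langle\beta,\beta\rangle/2$ and $d_i=d_{\alpha_i}$. Let $q$ be a primitive $\ell$-th root of unity with a fixed logarithm. Let $r$ be the order of $q^2$ and $r_\beta$ the order of $q^{2d_\beta}$. As in \cite{SY} we assume
\[ r>d_i\quad\text{for all }i\in I.\]
Of the cases allowed in \cite{CR}, this omits only $G_2$ at $\ell=4$.

Weights lie in $\Gamma=\h^*\oplus\Gamma'$, where $\Gamma'$ is any abelian group with a symmetric bicharacter $\chi'$. We set $\chi(\lambda+\lambda',\mu+\mu')=q^{\langle\lambda,\mu\rangle}\chi'(\lambda',\mu')$. Let $\C$ be the category of all $\Gamma$-graded weight modules, of any dimension. The basic case is $\Gamma'=0$. The choice $\Gamma'=\ZZ_2$ with the sign bicharacter gives superalgebras, and other choices add the Heisenberg factor used in \cite{CR}.

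Call $\lambda\in\Gamma$ \emph{isotropic} if $\chi(\lambda,\lambda)=1$, and call a subgroup $L\subset \Gamma$ \emph{even} if all its elements are isotropic. An even $L$ has a twisted group algebra $\A_L$. Its weight space $\A_L(\lambda)$ is a line for $\lambda\in L$ and is zero otherwise. For $J\subset I$ put
\[\LL_J=\{\lambda\in\Gamma\mid \chi(\lambda,\alpha_j)^2=1\text{ for all }j\in J\}.\]
We write $Q_J,\Phi_J,W_J,\C_J$ for the root lattice, roots, Weyl group and weight modules of the Levi subalgebra, and $W^J$ for the shortest representatives of $W/W_J$. Fix an injective homomorphism $Q\to\mathbb R$ which is positive on the $\alpha_i$, and use it to order $Q$.

The negative part of the quantum group is a quotient of the free algebra $T=\CC\langle y_i\rangle$ by a known minimal set $\G$ of relations $\rho$, of weights $-\mu_\rho$ (Subsection \ref{subnichols}).

\begin{definition}\label{datum}
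A \emph{datum} $(J,L,\kappa,t)$ consists of a subset $J\subset I$, an even subgroup $L\subset\LL_J$, and elements
\begin{itemize}
\item $\kappa_{ij}\in\A_L(\alpha_j-\alpha_i)$ for $i\notin J$ and $j\in J$, with $\kappa_{ij}=0$ unless $L\subset\LL_{\{i\}}$;
\item $t_\rho\in\A_L(-\mu_\rho)$ for $\rho\in\G$, with $t_\rho=0$ if $\mu_\rho\in Q_J$.
\end{itemize}
It is \emph{$w$-positive} if $w(\alpha_i-\alpha_j)>0$ whenever $\kappa_{ij}\ne0$, and $w\mu_\rho>0$ whenever $t_\rho\neq0$.
\end{definition}

To a datum we attach an explicit algebra $A(J,L,\kappa,t)$ in $\C$ (Subsection \ref{subpar}). Lusztig's automorphisms give braided autoequivalences $\R_w$ of $\C$ for $w\in W$.

\begin{theorem}\label{main}
The simple haploid commutative algebras in $\C$ are, up to isomorphism, exactly the algebras
\[\R_wA(J,L,\kappa,t),\qquad w\in W^J,\quad (J,L,\kappa,t)\text{ a $w$-positive datum}.\]
Two of them are isomorphic if and only if they have the same $J,w,L$ and their parameters $(\kappa,t)$ differ by the action of $\Hom(L,\CC^\times)$ on $\A_L$.
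\end{theorem}

For $J=I$ there are no parameters and $A(I,L,0,0)=\A_L$. This case is the classification of \cite{CR}. In general $A(J,L,\kappa,t)$ is free over $\A_L$ of rank $\prod_{\beta\in\Phi^+\setminus\Phi_J}r_\beta$. Put $L^\perp=\{\mu\in\Gamma\mid\chi(\mu,\lambda)^2=1\text{ for all }\lambda\in L\}$.

\begin{theorem}\label{local}
Let $A=\R_wA(J,L,\kappa,t)$. Then $\Rep^0A$ is braided equivalent to the category of local modules for the simple current algebra $\A_L$ in $\C_J$. Moreover:
\begin{itemize}
\item its simple objects are indexed by $L^\perp/L$;
\item it is semisimple if and only if $J=\emptyset$;
\item its M\"uger center is trivial if and only if $L^{\perp\perp}=L$.
\end{itemize}
\end{theorem}

In particular the rigidity and ribbon results of \cite[Theorem C]{SY} apply to the local modules of every simple haploid commutative algebra in $\C$.

Call $q$ \emph{resonant} if $\alpha_i-\alpha_j$ is isotropic for some $i\ne j$. This forces $\ell\in\{3,4,5,6,7,8,10,12,14\}$, and $r\le3$ in type ADE. For non-resonant $q$ we have $\kappa=0$, and only the relations $y_\beta^{r_\beta}=0$ for root vectors can be deformed. Write $\mathrm{Fl}_J$ for the partial flag variety of $\g$ of type $J$.

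\begin{corollary}\label{flag}
Let $q$ be non-resonant, and let $L_0\subset\LL_I$ be a $W$-stable even subgroup containing all $r_\beta\beta$. The isomorphism classes of simple haploid commutative algebras in $\Rep^0\A_{L_0}$ are in bijection with the set
\[\bigsqcup_{J\subset I}\ \bigsqcup_{L_0\subset L\subset\LL_J,\ L\text{ even}}\mathrm{Fl}_J(\CC).\]
\end{corollary}

\subsection{Connections to earlier work}

Some of these algebras are known. The algebra with $J=\emptyset$, $L=0$, whose local modules form a pointed category, is central to the work of Creutzig, Lentner and Rupert \cite{CLR}. Negron and Pevtsova \cite{NP} constructed a family of small quantum Borels over the flag variety, and the case $J=\emptyset$ of Corollary \ref{flag} should be compared with it. Exact module categories for $u_q(\mathfrak{sl}_2)$ were classified in \cite{M,NSS}, and the role of maximal commutative algebras in Witt equivalence is explained in \cite{OU}. We know of no earlier classification of commutative algebras beyond simple currents in higher rank.

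Our use of reflections is inspired by Heckenberger and Schneider's classification of coideal subalgebras \cite{HS2}, and the normal form imitates the Bia\l ynicki-Birula decomposition. One deep result is imported. To show that every datum gives a non-zero algebra we use the non-vanishing theorem of Angiono and Garc\'ia Iglesias \cite{AG}, together with the presentations in \cite{An,AA}.

\subsection{Connections to vertex operator algebras}

For $\g$ of type ADE and $q=e^{\pi i/r}$, the categories $\C$ and $\Rep^0\A_{rQ}$ are expected to describe modules of the singlet algebra $W^0_Q(r)$ and the triplet algebra $W_Q(r)$ \cite{CR,CLR}. Wherever such a braided equivalence holds, Theorem \ref{main} lists the commutative algebras underlying all simple extensions of these vertex algebras within those categories. We do not prove these equivalences, and nothing below depends on them.

\section{Preliminaries}

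\subsection{Unrolled Quantum Groups}

We write $|a|$ for the weight of a homogeneous element. All subspaces and ideals are graded. The algebra $U=U^-U^0U^+$ is generated by $E_i,F_i,K_i^{\pm1}$, and the Cartan generators $H_i$ are recorded by the grading. The operators $E_i,F_i$ have weights $\alpha_i,-\alpha_i$, and $K_i$ acts by $\chi(\alpha_i,-)$. We scale $F_i$ so that $[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})$. The subalgebras $U^\pm$ are the Nichols algebras, so they have PBW bases in root vectors with exponents less than $r_\beta$. In particular $U=\bigoplus_{\mu\in Q}U_\mu$ has finitely many weights.

The coproduct of \cite{CR} gives, in any algebra in $\C$,
\begin{equation}\label{leib}
E_i(ab)=aE_ib+\chi(\alpha_i,|b|)(E_ia)b,\qquad F_i(ab)=(F_ia)b+\chi(-\alpha_i,|a|)aF_ib .
\end{equation}
The braiding is built from $\Theta=\sum_se_s\otimes f_s=1\otimes1+\sum_iE_i\otimes F_i+\cdots$, where $e_s$ and $f_s$ are dual homogeneous bases of $U^+$ and $U^-$ \cite{R}. An algebra is commutative when
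\begin{equation}\label{comm}
ab=\sum_s\chi(|e_sa|,|f_sb|)\,(f_sb)(e_sa).
\end{equation}

For a $U^+$-module $M$ let $M^E$ be the common kernel of the $E_i$. It is non-zero if $M$ is. More generally, let $M^J$ be the largest $U^+$-submodule on which $E_i=0$ for all $i\notin J$. If $M\in\C$, then $M^J\in\C_J$.

We use the following standard facts on reflections, from \cite[Chapters 37, 38]{Lu} and, for Nichols algebras, \cite{H,HS1,BLS}. Let $T_i$ be Lusztig's automorphism of $U$ with $T_i(E_i)\in\CC^\times K_i^{-1}F_i$. Then
\begin{equation}\label{factor}
U^+=\CC[E_i]\cdot\bigl(U^+\cap T_i(U^+)\bigr).
\end{equation}
Twisting the action by $T_i$ and the weights by $s_i$ defines a braided autoequivalence $\R_i$ of $\C$. The tensor structures of $\R_i^{\pm1}$ have the form $1\otimes1$ plus terms $E_i^k\otimes F_i^k$ or $F_i^k\otimes E_i^k$ with $k\geq1$, up to scalars and powers of $K_i$. For each $w\in W$ we fix a composite $\R_w$ of these functors lying over $w$, with $\R_1=\mathrm{Id}$.

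\subsection{Algebra Objects}

A non-zero algebra $A$ in $\C$ is \emph{simple} if it has no $U$-stable two-sided ideals other than $0$ and $A$. It is \emph{haploid} if $\Hom_\C(\CC,A)=\CC$. For commutative $A$, the category $\Rep^0A$ of local modules consists of the $A$-bimodules $M$ in $\C$ for which the square-zero extension $A\oplus M$ is commutative.

Put $\ad a(b)=ab-\chi(|a|,|b|)ba$, and call $a$ \emph{$\chi$-central} if $\ad a=0$. By \eqref{comm}, in a commutative algebra every $E$-invariant is $\chi$-central, and every $E$-stable left ideal is two-sided.

We say that an $E$-stable subspace of an algebra $R$ in $\C$ \emph{commutes with $R$} if \eqref{comm} holds for all $a$ in the subspace and all $b\in R$. By the hexagon axiom, sums and products of such subspaces again commute with $R$.

If $L$ is even then $\chi|_L$ is alternating. Since $\CC^\times$ is divisible, there is up to isomorphism a unique twisted group algebra $\A_L$ in which $zz'=\chi(|z|,|z'|)z'z$. Its graded automorphisms form the group $\Hom(L,\CC^\times)$, and its graded modules are free. If $L\subset\LL_J$, it is the simple current algebra in $\C_J$, with $E_j=F_j=0$. No root is isotropic, so no root lies in $L$.

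\subsection{Nichols Algebras}\label{subnichols}

Give $y_i\in T$ the weight $-\alpha_i$. Then $T$ is a braided Hopf algebra for the braiding $\chi$, with the $y_i$ primitive. The algebra $U^+$ acts on $T$ by \eqref{leib} and $E_jy_i=\delta_{ij}$. The kernel of $\pi:T\to U^-$, $y_i\mapsto F_i$, is the radical of the pairing which takes $(e,u)$ to the constant term of $eu$. We choose homogeneous $b_s\in T$ dual to the $e_s$ under this pairing.

Up to scalars on weight spaces, $E_i$ is the left skew derivative of the coproduct of $T$. Hence $X=T^E$ is the algebra of left $U^-$-coinvariants, and $\Delta(X)\subset X\otimes T$. Let $X^+$ be its augmentation ideal.

In what follows, a \emph{$U^+$-algebra} is a graded algebra with a $U^+$-action satisfying the first rule in \eqref{leib}. It is \emph{full} if it is given elements $y_i$ of weight $-\alpha_i$ with $E_jy_i=\delta_{ij}$. It then receives an equivariant map from $T$.

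\begin{lemma}\label{hopf}
A full $U^+$-algebra $R$ is a free left $R^E$-module on the $b_s$.
\end{lemma}
\begin{proof}
The operators $e_s$ are left $R^E$-linear. Suppose $a$ is killed by all $e_s$ of height greater than $n$. Then $e_sa\in R^E$ for $e_s$ of height $n$, and $a-\sum_{\mathrm{ht}\,e_s=n}(e_sa)b_s$ is killed by all $e_s$ of height at least $n$. By induction the $b_s$ span. Applying the $e_s$ of top height to a linear relation proves independence.
\end{proof}

Taking $R=T$ shows that $\ker\pi=X^+T$.

Take the minimal set of defining relations of $U^-$ listed in \cite[\S4]{AA}; see also \cite{An}. It consists of the powers $y_\beta^{r_\beta}$ for $\beta\in\Phi^+$, quantum Serre relations, and a few further relations for small $r$. We need two features of these lists.
\begin{enumerate}
\item[(P1)] Every relation other than a power of a root vector has weight indivisible in $Q$.
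\item[(P2)] In type $B_n$ at $\ell=8$, every such relation has degree $0$, $1$ or $3$ in the short generator $y_n$.
\end{enumerate}
As in \cite{AG}, divide the relations into strata so that each relation $x$ of the $k$-th stratum is primitive in the quotient $B_k$ of $T$ by the earlier strata. Since $T$ is cofree over $B_k$ \cite[Proposition 3.6]{AAGMV}, there is a graded unital left colinear section $B_k\to T$. We replace $x$ by its image $\rho$ under this section. Then $\rho\in X^+$, and the set $\G$ of these elements generates $\ker\pi$.

\begin{theorem}[Angiono--Garc\'ia Iglesias \cite{AG}]\label{AGthm}
Let $\varphi$ be a bicharacter on $\ZZ^n$, not necessarily symmetric, whose Nichols algebra is finite-dimensional. Its diagram need not be connected. Let $T$ and $\G$ be defined for $\varphi$ as above. If $t_\rho\in\CC$ are scalars with $t_\rho=0$ unless $\varphi(\mu_\rho,-)=1$, then $T/(\rho-t_\rho\mid \rho\in\G)\neq0$.
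\end{theorem}

This is the non-vanishing of the cleft objects $\mathcal E(\boldsymbol\lambda)$ in \cite[\S3]{AG}, for the realization over $\CC[\ZZ^n]$ and with left and right exchanged. There the quotient is formed one stratum at a time, using a section of $B_k$ into the previous quotient. The value of that section on $x$ differs from the image of $\rho$ by a coinvariant, that is by a scalar. So the two formulations agree after shifting the parameters.

\begin{lemma}\label{weights}
If $q$ is non-resonant, the only relations of isotropic weight are the powers of root vectors.
\end{lemma}
\begin{proof}
For the PBW filtration, $\gr U^-$ is a truncated quantum affine space. So the weight of a minimal relation is $r_\beta\beta$, or a sum $\alpha+\beta$ of distinct positive roots. Inspect the rank two system $\Phi\cap(\mathbb R\alpha+\mathbb R\beta)$. Either $\alpha+\beta$ is a multiple of a root, or $\{\alpha,-\beta\}$ is a base of this system. In the second case $\alpha+\beta$ is $W$-conjugate to some $\alpha_i-\alpha_j$. By (P1), a relation which is not a power therefore has $\mu_\rho$ a root or a conjugate of some $\alpha_i-\alpha_j$. Neither is isotropic.
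\end{proof}

\section{Parabolic Extensions}

\subsection{The Borel Case}

\begin{lemma}\label{inner}
Let $R$ be a full $U^+$-algebra in which the image of $X$ is $\chi$-central. Then $F_i=\ad y_i$ makes $R$ an algebra in $\C$. The subalgebra generated by the $y_i$ and the $\chi$-central $E$-invariants commutes with $R$.
\end{lemma}
\begin{proof}
The second rule in \eqref{leib} is immediate, and the first gives $[E_i,\ad y_j]=\delta_{ij}(K_i-K_i^{-1})$. The $\ad y_i$ generate the braided adjoint action of $T$ on $R$. For $u\in X^+$ we have $\Delta(u)\in X\otimes T$, so $u$ acts by
\[b\mapsto\sum\chi(|u_{(2)}|,|b|)\,u_{(1)}\,b\,S(u_{(2)})=\chi(|u|,|b|)\,b\sum u_{(1)}S(u_{(2)})=0.\]
The action therefore factors through $U^-$. Finally, \eqref{comm} for $a=y_i$ is the definition of $F_i$, and for $a\in R^E$ it is $\chi$-centrality.
\end{proof}

Let $L$ be even and $t_\rho\in\A_L(-\mu_\rho)$. Let $\A_L\ltimes T$ be the tensor product in which $\A_L$ is $\chi$-central and $E$-invariant. Put
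\[G(L,t)=(\A_L\ltimes T)/(\rho-t_\rho\mid\rho\in\G).\]
This is a full $U^+$-algebra because $\G\subset X$. The relations lower the degree in the $y_i$, so the $b_s$ span it over $\A_L$.

\begin{proposition}\label{borel}
For all $L$ and $t$, the algebra $G=G(L,t)$ is non-zero, $G^E=\A_L$, and $F_i=\ad y_i$ makes $G$ a commutative algebra in $\C$.
\end{proposition}
\begin{proof}
Suppose $G\ne0$. Then $\A_L$ embeds in $G$, Lemma \ref{hopf} gives $G^E=\A_L$, and Lemma \ref{inner} gives the rest.

To prove $G\neq0$, let $L_1\subset Q$ be generated by those $\mu_\rho$ which lie in $L$. Since $G=\A_L\otimes_{\A_{L_1}}G(L_1,t)$, we may assume $L=L_1$. We claim that
\begin{equation}\label{alt}
\text{some alternating bicharacter $b$ on $Q$ agrees with $\chi$ on $L_1\times Q$.}
\end{equation}
Let $b_0$ be the alternating bicharacter with $b_0(\alpha_i,\alpha_j)=\chi(\alpha_i,\alpha_j)$ for $i<j$, and put $\psi=\chi/b_0$. The values of $\psi(\alpha_i,-)$ are powers of $q^{2d_i}$. If $\beta=\sum n_i\alpha_i$ is a root then $d_\beta$ divides each $n_id_i$, so $\psi(r_\beta\beta,-)=1$. For non-resonant $q$, Lemma \ref{weights} now shows that $b=b_0$ works.

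If $q$ is resonant, then either $r$ is squarefree, or $\g$ has type $B_n$ with $n\ge4$ and $\ell=8$. In the first case $\psi$ is a product over the primes $p\mid r$ of bilinear forms $\psi_p$ on the $\mathbb F_p$-vector spaces $Q/pQ$. Each $\psi_p$ is alternating on the image $\bar L$ of $L_1$. Choosing a complement of $\bar L$, we extend $\psi_p|_{\bar L\times Q/pQ}$ to an alternating form $b_p$. Then $b=b_0\prod_pb_p$ works.

In the second case $\psi(\alpha_i,\alpha_j)=\pm1$, except that $\psi(\alpha_n,\alpha_n)$ has order four. So an isotropic weight has even $\alpha_n$-coefficient. By (P2), this coefficient is then divisible by four throughout $L_1$. Hence $\psi$ agrees on $L_1\times Q$ with a $\pm1$-valued bicharacter on $Q$, and the previous argument applies. This proves \eqref{alt}.

Write $b(\lambda,\mu)=\sigma(\lambda,\mu)/\sigma(\mu,\lambda)$ for a bicharacter $\sigma$, and twist all products by $\sigma^{-1}$. The braiding of $T$ becomes $\varphi=\chi/b$, which satisfies $\varphi(L_1,-)=1$, and $\A_{L_1}$ becomes a central copy of $\CC[L_1]$. Sending the elements of $L_1$ to $1$ maps the twist of $G$ onto one of the non-zero algebras of Theorem \ref{AGthm}.
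\end{proof}

\begin{lemma}\label{deriv}
If $L\subset\LL_{\{k\}}$, then $G=G(L,t)$ has an operator $D_k$ of weight $\alpha_k$ with
\[D_k\A_L=0,\qquad D_ky_i=\delta_{ik},\qquad D_k(ab)=(D_ka)b+\chi(\alpha_k,|a|)\,aD_kb.\]
\end{lemma}
\begin{proof}
Enlarge $\Gamma$ to $\Gamma\oplus\ZZ\alpha_0$, with $\chi(\alpha_0,\Gamma)=1$ and $\chi(\alpha_0,\alpha_0)=\chi(\alpha_k,\alpha_k)^{-1}$. Adjoin a generator $y_0$ of weight $-\alpha_0$. The new Nichols relations are a power of $y_0$ and the commutators $y_0y_i-y_iy_0$.

Put $\delta=\alpha_0+\alpha_k$. The group $L'=L+\ZZ\delta$ is even because $L\subset\LL_{\{k\}}$. Define $t'$ to agree with $t$ on $\G$, to take a non-zero value $z\in\A_{L'}(-\delta)$ on $y_0y_k-y_ky_0$, and to vanish on the other new relations. Extend the alternating bicharacter $b$ of \eqref{alt} to $Q\oplus\ZZ\delta$ by $b(\delta,-)=\chi(\delta,-)$. It agrees with $\chi$ whenever the first argument lies in $L_1+\ZZ\delta$. The last paragraph of the previous proof therefore gives $G(L',t')\ne0$.

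The map $G\to G(L',t')$ is injective, since its kernel is $E$-stable and meets $G^E=\A_L$ trivially. Now $D_k(a)=z^{-1}(y_0a-ay_0)$ has the three stated properties, and these show that it preserves $G$.
\end{proof}

\subsection{The Parabolic Case}\label{subpar}

\begin{definition}
Given a datum, put $\eta_i=y_i+\sum_{j\in J}\kappa_{ij}y_j\in G(L,t)$ for $i\notin J$. Then $A(J,L,\kappa,t)$ is the subalgebra of $G(L,t)$ generated by $\A_L$ and the spaces $U_J^-\cdot\eta_i$.
\end{definition}

Since $L\subset\LL_J$, the $F_j$ with $j\in J$ kill $\A_L$. It follows that this subalgebra is stable under these $F_j$ and under all $E_k$. It is stable under the remaining $F_i$ because
\begin{equation}\label{Fi}
F_i=\ad\eta_i-\sum_{j\in J}\kappa_{ij}F_j\qquad(i\notin J).
\end{equation}
So it is a commutative algebra in $\C$, with $E$-invariants $\A_L$.

\begin{definition}
A non-zero commutative algebra $A$ in $\C$ is \emph{transverse} if every non-zero homogeneous element of $A^E$ is invertible.
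\end{definition}

A transverse algebra is simple, because a non-zero $E$-stable ideal contains an invariant. Thus $A(J,L,\kappa,t)$ is transverse, simple and haploid.

Conversely, let $A$ be transverse and haploid. The weights of $A^E$ form a group $L$, which is even because invariants are invertible and $\chi$-central. If $z\in A^E$ has weight zero, then $F_iz$ is an invariant of weight $-\alpha_i\notin L$. So $F_iz=0$ for all $i$, and $z\in\CC$. Hence $A^E\cong\A_L$.

Let $A_1=\{a\in A\mid E_ka\in\A_L\text{ for all }k\}$. The map $a\mapsto(E_ka)_{k\in I}$ embeds $A_1/\A_L$ in the free module $\A_L^I$. We call $J$ a \emph{type} of $A$ if the projection of $A_1/\A_L$ to $\A_L^{I\setminus J}$ is bijective. In that case there are unique $\eta_i\in A_1$ of weight $-\alpha_i$, for $i\notin J$, with $E_k\eta_i=\delta_{ik}$ for $k\notin J$. We put $\kappa_{ij}=E_j\eta_i$ for $j\in J$.

By Gaussian elimination over $\A_L$, for any total order on $I$ there is a type such that $\kappa_{ij}\neq0$ only if $j$ precedes $i$. For any type, $A^J=\A_L$. Otherwise $A^J$ would contain an element of $A_1\setminus\A_L$, contradicting injectivity of the projection.

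Let $R$ be an algebra with compatible actions of $U^+$ and $U_J^-$. Its smash product $R\#U_J^-$ is $R\otimes U_J^-$, where $U_J^-$ is generated by the $y_j$ for $j\in J$ and $\ad y_j=F_j$ on $R$. The commutation relation for $E_i$ and $F_j$ shows that it is a $U^+$-algebra with $E_iy_j=\delta_{ij}$. We have
\begin{equation}\label{inv}
(R\#U_J^-)^E\subset R^J\otimes U_J^-.
\end{equation}
Indeed, expand an invariant in a homogeneous basis of $U_J^-$. Its coefficients span an $E$-stable subspace of $R$ which is killed by $E_i$ for $i\notin J$.

\begin{proposition}\label{transverse}
The algebra $A(J,L,\kappa,t)$ has type $J$. Conversely, a transverse haploid algebra $A$ of type $J$ is isomorphic to $A(J,L,\kappa,t)$ for a datum which is unique up to $\Hom(L,\CC^\times)$. In both cases $A\#U_J^-\cong G(L,t)$.
\end{proposition}
\begin{proof}
We begin with the converse. For $z\in\A_L$ and $j\in J$, the element $F_jz$ lies in $A^J=\A_L$. Its weight is not in $L$, so it is zero. Applying $E_j$ gives $L\subset\LL_J$. Hence $\A_L$ is $\chi$-central in $G=A\#U_J^-$, and $G^E=\A_L$ by \eqref{inv}.

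Suppose $i\notin J$ and $L\not\subset\LL_{\{i\}}$. Choose a non-zero $z\in\A_L$ of weight outside $\LL_{\{i\}}$. Then $z^{-1}F_iz$ is killed by $E_k$ for $k\ne i$ and is a non-zero multiple of $\eta_i$. So $\kappa_{ij}=0$ for all $j$, as required in Definition \ref{datum}.

The elements $y_j$ for $j\in J$, together with $y_i=\eta_i-\sum_j\kappa_{ij}y_j$ for $i\notin J$, make $G$ full. Let $t_\rho\in G^E=\A_L$ be the image of $\rho$. It vanishes if $\mu_\rho\in Q_J$, since the $y_j$ generate $U_J^-$. By Lemma \ref{hopf}, the map $G(L,t)\to G$ is an isomorphism. Equation \eqref{comm} for $a=\eta_i$ is exactly \eqref{Fi}, so $F_i=\ad y_i$ on $A$ for every $i$.

The subalgebra $A'=A(J,L,\kappa,t)$ of $G$ lies in $A$. The product $A'U_J^-$ is a subalgebra containing $\A_L$ and all the $y_i$, so it is $G=A\otimes U_J^-$. Thus $A'=A$. The construction of $(\kappa,t)$ from $(A,J)$ involved no choice other than the identification $A^E\cong\A_L$. This proves uniqueness, once we know that each datum is recovered from its algebra.

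So let $A=A(J,L,\kappa,t)\subset G(L,t)$ for an arbitrary datum. For $j\in J$ put
\[D'_j=D_j-\sum_{i\notin J}\chi(\alpha_j,\alpha_j-\alpha_i)\,\kappa_{ij}D_i.\]
By Lemma \ref{deriv}, $D_i$ exists whenever $\kappa_{ij}\ne0$. The operator $D'_j$ obeys the same Leibniz rule as $D_j$. It kills $\A_L$ and every $\eta_i$, and $D'_jy_k=\delta_{jk}$ for $k\in J$. The Leibniz rule then gives
\[D'_j\circ\ad y_k=\chi(-\alpha_j,\alpha_k)\,\ad y_k\circ D'_j\qquad(k\in J).\]
Hence $D'_jA=0$.

If $a\in A_1$ is killed by $E_i$ for all $i\notin J$, then $a-\sum_{j\in J}(E_ja)y_j\in\A_L$. Applying $D'_j$ gives $E_ja=0$, so $a\in\A_L$. As $A$ contains the $\eta_i$, it has type $J$ with the given $\kappa$. Since $t_\rho=0$ for $\mu_\rho\in Q_J$, there is a natural map $A\#U_J^-\to G(L,t)$. It is the identity on $\A_L$ and on the $y_i$, so it is an isomorphism and recovers $t$.
\end{proof}

\section{Classification}

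\subsection{Degeneration}

Let $A$ be a simple commutative algebra in $\C$. We first show that a Weyl group twist of $A$ is transverse. The following lemma is a standard argument for pointed Hopf algebras.

\begin{lemma}\label{nil}
Every proper ideal $\mathfrak a$ of $A$, whether or not it is $U$-stable, is nilpotent.
\end{lemma}
\begin{proof}
For some $d$, the algebra $U$ is spanned over $U^0$ by words of length at most $d$. By \eqref{leib}, such a word applied to a product of $d+1$ elements leaves some factor unchanged up to a scalar in each term. So $U\mathfrak a^{d+1}\subset\mathfrak a$. The $U$-stable ideal generated by $\mathfrak a^{d+1}$ is therefore proper, hence zero.
\end{proof}

It follows that $A$ has a largest proper $E$-stable ideal $\m$. By \eqref{comm}, a non-zero homogeneous element of $\Bbbk=(A/\m)^E$ is $\chi$-central in $A/\m$. It generates a non-zero $E$-stable ideal, so it is invertible. Thus $\Bbbk$ is a graded division algebra.

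Using the order on $Q$, define
\[A_{\le\nu}=\{a\in A\mid U_\mu a\subset\m\text{ for all }\mu>\nu\}\qquad(\nu\in Q).\]
The set $\{a\mid Ua\subset\m\}$ is a proper $U$-stable ideal, hence zero. Since $U$ has finitely many weights, the filtration is finite, and each $a\neq0$ has a degree $\deg a=\max\{\mu\mid U_\mu a\not\subset\m\}$. We have $U_\mu A_{\le\nu}\subset A_{\le\nu-\mu}$. The coproduct preserves the $Q$-grading, so $A_{\le\nu}A_{\le\nu'}\subset A_{\le\nu+\nu'}$. Hence $\gr A$ is a commutative algebra in $\C$ with an additional $Q$-grading. Its support $\Sigma(A)\subset Q$ is an isomorphism invariant of $A$. We write $\bar a$ for the symbol of $a$.

Define $\varepsilon:\gr A\to\Bbbk$ to be reduction modulo $\m$ in degree zero, and to be zero in all other degrees. It is an algebra map because $A_{<0}\subset\m$. By the definition of the degree,
\begin{equation}\label{nondeg}
\varepsilon(U\bar a)\ne0\qquad\text{for all }a\neq0.
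\end{equation}

\begin{proposition}\label{chart}
There is $w\in W$ with $\Sigma(A)\subset wQ^+$, where $Q^+=\sum_i\ZZ_{\geq0}\alpha_i$. For any such $w$ the algebra $A_0=\R_w^{-1}A$ is transverse. Moreover, every non-zero homogeneous $E$-invariant of $\gr A_0$ has non-zero image under $\varepsilon$, so the non-zero elements of $A_0^E$ have degree zero.
\end{proposition}
\begin{proof}
By a \emph{frame} over $w$ we mean an algebra $\R^{-1}A$, where $\R$ is a composite of the $\R_i^{\pm1}$ lying over $w$. All frames have the same underlying space, and we keep the filtration and the map $\varepsilon$ of $A$. The twists have total weight zero, so the filtration is multiplicative in every frame. In a frame over $w$, the operator $E_i$ lowers degrees by $w\alpha_i$ and $F_i$ raises them by $w\alpha_i$.

Suppose that $\varepsilon$ is multiplicative in some frame. Apply it to \eqref{comm} in $\gr A$, with homogeneous $a$ and $b$ of degrees $w\alpha_i$ and $-w\alpha_i$. Only the term $E_i\otimes F_i$ survives, and we get $\varepsilon(F_ib)\varepsilon(E_ia)=0$. Since $\Bbbk$ is a graded division algebra,
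\begin{equation}\label{dich}
\varepsilon E_i=0\quad\text{or}\quad\varepsilon F_i=0.
\end{equation}
So $\varepsilon$ kills the correction terms in the products twisted by $\R_i^{\pm1}$. By induction, $\varepsilon$ is multiplicative and \eqref{dich} holds in every frame.

Choose a frame in which the space of maps $\varepsilon U^+$ has maximal dimension. This is possible because that dimension is at most $\dim U^+$. Suppose $\varepsilon F_i\neq0$. Then $\varepsilon E_i=0$, so \eqref{factor} gives $\varepsilon U^+\subset\varepsilon T_i(U^+)$. The right side also contains $\varepsilon T_i(E_i)\neq0$. This map is supported in degree $-w\alpha_i$, whereas $\varepsilon U^+$ is supported in $wQ^+$. The frame obtained by applying $\R_i$ thus contradicts maximality. Hence $\varepsilon F_i=0$ for all $i$, and \eqref{nondeg} with $U=U^-U^0U^+$ gives $\Sigma(A)\subset wQ^+$.

Now let $w$ be any element with $\Sigma(A)\subset wQ^+$. In the frame $A_0$ we have $\varepsilon F_i=0$ for degree reasons. If $\bar a\ne0$ is $E$-invariant, then \eqref{nondeg} reduces to $\varepsilon(\bar a)\ne0$. In particular, a non-zero homogeneous $a\in A_0^E$ has degree zero and is not nilpotent. It is $\chi$-central, so Lemma \ref{nil} applied to the ideal $A_0a$ shows that it is invertible.
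\end{proof}

\subsection{Normal Forms}

Put $\Sigma_J=\{\sum_{\beta\in\Phi^+\setminus\Phi_J}n_\beta\beta\mid0\le n_\beta<r_\beta\}$.

\begin{lemma}\label{support}
Let $w\in W$, let $(J,L,\kappa,t)$ be $w$-positive, and let $A=\R_wA(J,L,\kappa,t)$. Then $\Sigma(A)=w\Sigma_J$.
\end{lemma}
\begin{proof}
Filter $G(L,t)$ by giving $\A_L$ degree zero and $y_i$ degree $w\alpha_i$. By $w$-positivity, replacing $\rho$ by $t_\rho$ lowers the degree. Each step of the filtration is therefore spanned over $\A_L$ by a subset of the basis $b_s$, and the associated graded algebra is $G(L,0)=\A_L\otimes U^-$.

Let $A'_{\le\nu}$ be the induced filtration on $A(J,L,\kappa,t)$, with associated graded algebra $\gr'A$. By $w$-positivity the symbol of $\eta_i$ is $y_i$, so $\gr'A$ contains $A(J,L,0,0)$. By Proposition \ref{transverse} both have rank $\dim U^-/\dim U_J^-$ over $\A_L$, so they are equal. The same proposition and the PBW theorem show that $\gr'A$ has support $w\Sigma_J$.

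It remains to show that $A'_{\le\nu}=A_{\le\nu}$. The filtration $A'$ is multiplicative for the product of $A$, and on $A$ the space $U_\mu$ lowers it by $\mu$. So $A'_{<0}$ is $E$-stable and nilpotent. By \eqref{comm} we have $A'_{<0}A\subset AA'_{<0}$. Hence $AA'_{<0}$ is a nilpotent $E$-stable ideal, and $A'_{<0}\subset\m$. This gives $A'_{\le\nu}\subset A_{\le\nu}$.

Conversely, let $a$ be homogeneous with a non-zero symbol of degree $\nu$ in $\gr'A\subset\A_L\otimes U^-$. The pairing of $U^+$ with $U^-$ is perfect. So some $u\in U_\nu$, acting on $A$, gives $ua\in z+A'_{<0}$ with $0\ne z\in\A_L$. Twisting does not change the product of two elements of degree zero in $\gr'A$. Indeed, each correction term is a product of elements of opposite non-zero degrees, and the support lies in $wQ^+$. Hence the product of $z$ and $z^{-1}$ in $A$ lies in $1+A'_{<0}$, and $z\notin\m$. Therefore $\deg a\ge\nu$.
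\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed algebras are simple, haploid and commutative by Subsection \ref{subpar}.

Let $A$ be simple, haploid and commutative. Choose $w$ of minimal length with $\Sigma(A)\subset wQ^+$. By Proposition \ref{chart}, $A_0=\R_w^{-1}A$ is transverse. Order $I$ by the values $w\alpha_i$, and choose a type $J$ such that $\kappa_{ij}\ne0$ only if $w\alpha_j<w\alpha_i$. By Proposition \ref{transverse}, $A_0\cong A(J,L,\kappa,t)$. We check that this datum is $w$-positive.

The symbol $\bar\eta_i$ is not $E$-invariant. If it were, Proposition \ref{chart} would give $\bar\eta_i^2\neq0$, while \eqref{comm} would give $\bar\eta_i^2=\chi(\alpha_i,\alpha_i)\bar\eta_i^2$. So $E_k\bar\eta_i\ne0$ for some $k$. Since $E_k\eta_i\in\A_L$ has degree zero, we get $\deg\eta_i=w\alpha_k\le w\alpha_i$.

Extend the filtration of $A_0$ to $A_0\#U_J^-$ by giving $y_j$ degree $w\alpha_j$ for $j\in J$. This is an algebra filtration, and every $y_i$ has degree at most $w\alpha_i$. Thus the image $t_\rho$ of $\rho$ has degree at most $w\mu_\rho$. If $t_\rho\ne0$ then its degree is zero, so $w\mu_\rho>0$. The datum is therefore $w$-positive, and Lemma \ref{support} gives $\Sigma(A)=w\Sigma_J$.

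For $j\in J$ the reflection $s_j$ permutes $\Phi^+\setminus\Phi_J$, so $\Sigma(A)\subset ws_jQ^+$. Minimality of $w$ now gives $w\in W^J$.

Finally we prove uniqueness. The roots lying in $\Sigma(A)=w\Sigma_J$ are exactly those in $w(\Phi^+\setminus\Phi_J)$. The sum of the roots in $\Phi^+\setminus\Phi_J$ is dominant with stabilizer $W_J$. So $\Sigma(A)$ determines $J$ and $wW_J$, hence also $w$. Proposition \ref{transverse}, applied to $\R_w^{-1}A$, then determines $L$ and determines $(\kappa,t)$ up to $\Hom(L,\CC^\times)$. Conversely, a character of $L$ extends to an isomorphism of the algebras $G(L,t)$ which fixes the $y_i$, and this identifies the corresponding subalgebras.
\end{proof}

\section{Local Modules}

\begin{proof}[Proof of Theorem \ref{local}]
As $\R_w$ is a braided equivalence, we may take $A=A(J,L,\kappa,t)$. Put $G=A\#U_J^-$. We regard objects of $\C_J$ as $U^+$-modules with $E_i=0$ for $i\notin J$. On tensor products of such modules the braiding of $\C$ reduces to that of $\C_J$. Since $A^J=\A_L$, the functor $M\mapsto M^J$ takes local $A$-modules to local $\A_L$-modules in $\C_J$. We show that $N\mapsto A\otimes_{\A_L}N$ is its inverse.

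First, for any $\A_L$-module $N$ in $\C_J$,
\begin{equation}\label{AN}
(A\otimes_{\A_L}N)^J=N.
\end{equation}
To see this, expand the elements of the left side in a homogeneous $\A_L$-basis of $N$. The $\A_L$-span of their coefficients is $E$-stable and is killed by $E_i$ for $i\notin J$. So it lies in $A^J=\A_L$.

Let $M$ be a local $A$-module. By \eqref{AN}, the kernel of $A\otimes_{\A_L}M^J\to M$ has no non-zero $E$-invariants, so this map is injective. Apply Lemma \ref{hopf} and \eqref{inv} to the full algebra $(A\oplus M)\#U_J^-$. They give
\[M\otimes U_J^-=M^JG=(M^JA)\otimes U_J^-.\]
So $M=M^JA=AM^J$, and the map is bijective.

Next let $N$ be a local $\A_L$-module in $\C_J$. Locality means that its weights lie in $L^\perp$. The module $N$ embeds in its parabolically induced $U$-module, so the braiding $N\otimes A\to A\otimes N$ is defined and commutes with $U^+$ and $U_J^-$. It makes $M=A\otimes_{\A_L}N$ an $A$-bimodule with compatible actions of $U^+$ and $U_J^-$. Put $R=A\oplus M$.

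By locality, $\A_L$ is $\chi$-central in $R\#U_J^-$, and the image of $X$ lies in $G^E=\A_L$. Lemma \ref{inner} therefore makes $R\#U_J^-$ an algebra in $\C$, and \eqref{Fi} shows that $R$ is a $U$-stable subalgebra. The subspace $A\subset G$ commutes with $R$ by Lemma \ref{inner}. The subspace $N$ commutes with $R$ by the definition of the right action. Hence so does $M=AN$, and $M$ is a local $A$-module.

On any local $A$-module, \eqref{comm} forces the formula \eqref{Fi}. The isomorphism $A\otimes_{\A_L}M^J\cong M$ is therefore $U$-linear, and the two functors are mutually inverse. Moreover
\[M\otimes_AM'\cong M\otimes_{\A_L}M'^J\cong A\otimes_{\A_L}(M^J\otimes_{\A_L}M'^J).\]
By \eqref{AN}, the natural map $M^J\otimes_{\A_L}M'^J\to(M\otimes_AM')^J$ is an isomorphism. It is compatible with the braidings, so the equivalence is braided.

For the remaining statements we work in $\C_J$. Let $S^\lambda$ be the simple module of highest weight $\lambda$, and $V^\lambda$ the Verma module. The summands of $\A_L\otimes S^\lambda=\bigoplus_{\mu\in L}S^{\lambda+\mu}$ are pairwise non-isomorphic and are permuted transitively by $\A_L$. So this $\A_L$-module is simple. Every simple $\A_L$-module contains some $S^\lambda$, and so has this form. Since $Q_J\subset L^\perp$, it is local exactly when $\lambda\in L^\perp$. This gives the indexing by $L^\perp/L$.

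If $J=\emptyset$, all modules are free over $\A_L$, so the category is semisimple. If $j\in J$, the surjection $\A_L\otimes V^0\to\A_L$ does not split, because $F_j$ does not kill the highest weight vector of $V^0$.

Finally let $N$ be transparent. Let $\nu\in L^\perp$, and let $v$ be the highest weight vector of $V^\nu$. Transparency with respect to $\A_L\otimes V^\nu$ gives
\[v\otimes n=\chi(\nu,|n|)\sum_s\chi(|e_sn|,|f_sv|)\,f_sv\otimes e_sn\qquad(n\in N),\]
where the sum is now over dual bases of $U_J^\pm$. The $f_sv$ are linearly independent. Hence $E_jN=0$ for $j\in J$, and the weights of $N$ lie in $L^{\perp\perp}$. Lowest weight Verma modules give $F_jN=0$ in the same way. Conversely, such modules are transparent. So the M\"uger center consists of the direct sums of the invertible objects indexed by $L^{\perp\perp}/L$.
\end{proof}

\section{Examples}

\subsection{Rank One}

Let $\g=\mathfrak{sl}_2$, with positive root $\alpha$. Apart from the simple current algebras, Theorem \ref{main} gives for each even $L$ the algebra $\A_L[y]/(y^r)$ and its reflection. If $r\alpha\in L$ there is exactly one more, namely $\A_L[y]/(y^r-z)$ with $0\ne z\in\A_L(-r\alpha)$. The local modules of each form the semisimple pointed category attached to $L^\perp/L$.

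In any rank, when $\Gamma'=0$, the finite-dimensional algebras are those with $L=0$. They are indexed by $\bigsqcup_JW/W_J$.

\subsection{The Uprolled Categories}

\begin{proof}[Proof of Corollary \ref{flag}]
A simple haploid commutative algebra in $\Rep^0\A_{L_0}$ is the same as such an algebra $A$ in $\C$ together with an algebra map $\A_{L_0}\to A$. We have $\R_w\A_{L_0}\cong\A_{L_0}$. So for $A=\R_wA(J,L,\kappa,t)$ such a map exists exactly when $L_0\subset L$, and these maps form a torsor under $\Hom(L_0,\CC^\times)$. Every character of $L_0$ extends to $L$. We may therefore normalize the map, and the remaining isomorphisms come from characters of $L/L_0$.

As $q$ is non-resonant, $\kappa=0$. By Lemma \ref{weights} there is one scalar parameter for each $\beta\in\Phi^+\setminus\Phi_J$ with $w\beta>0$. Its weight $-r_\beta\beta$ lies in $L_0$, so it is fixed by the characters of $L/L_0$. For given $J$ and $L$ we obtain one affine space for each $w\in W^J$, of dimension $|\Phi^+\setminus\Phi_J|$ minus the length of $w$. These are the opposite Schubert cells of $\mathrm{Fl}_J$.
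\end{proof}

The corollary applies to the category $\Rep^0\A_{rQ}$ of \cite{CR}, for $\g$ of type ADE, $\Gamma'=0$ and $q=e^{\pi i/r}$ with $r\ge4$. There $rQ\subset L\subset P$, so finitely many flag varieties occur. The bijection is one of sets; we have not constructed a moduli space.

\subsection{A Resonant Case}

Let $\g=\mathfrak{sl}_3$, $q=e^{\pi i/3}$ and $L_0=L=3P$. In addition to the three cubes of root vectors, both Serre relations now have weight in $L$, since $2\alpha_1+\alpha_2=3\omega_1$ and $\alpha_1+2\alpha_2=3\omega_2$. For $J=\emptyset$ the six elements of $W$ give cells of dimensions $0,1,2,3,4,5$, whereas the flag variety of $\mathfrak{sl}_3$ has cells of dimensions $0,1,1,2,2,3$. For $|J|=1$ the parameter $\kappa$ also occurs, because $\alpha_1-\alpha_2\in3P$. So the additional parameters in Theorem \ref{main} are really needed at resonant roots of unity.

\end{document}
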